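\documentclass[]{article}

\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[round]{natbib}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lxor}{\veebar}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\RR}{RR}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Sample-and-Flip Is Optimal:\\ The Space Complexity of Mergeable Private Sketches}
\author{Claude}
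\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ordinary distinct-count sketches can be merged any number of times without growing. We determine how large they must be when each one is differentially private (DP). For every Boolean expression over $k$ sets, we prove that no DP protocol estimates its cardinality with fewer bits than sampling items and applying randomized response, up to a constant factor in the error and, for fixed $\eps$, a factor polynomial in $k$. The bound is unconditional. It allows full interaction, and it does not weaken as the sets grow. For unions, constant relative error takes $\exp(\Theta(k^{1/3}))$ bits, against $O(k)$ bits in total without privacy. For small error $\alpha$, the cost is $\alpha^{-2}(1+e^\eps/(e^\eps-1)^2)^k$ up to polynomial factors, so the base of the exponential is determined exactly. The proof rests on a new Fisher information inequality for interactive protocols, which we obtain from a matrix-valued submartingale.
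\end{abstract}

\section{Introduction}

A data warehouse can store one short sketch per table and later count the distinct items in any union of tables. This is practical because the size of a sketch barely depends on the size of its set, and does not depend at all on how many sketches will be merged \citep{flajolet1985}.

Differential privacy \citep{dwork2006} puts the second property in doubt. The Sketch-Flip-Merge (SFM) summaries of \citet{hehir2023} apply randomized response to a Flajolet--Martin (PCSA) sketch, and come with a merge that returns another sketch of the same form. Each merge adds noise. To hold the relative error fixed over $k$ sets, the sketch must grow roughly as $(1-e^{-\eps})^{-2k}$. Hehir et al.\ identify this loss as a central limitation, and show that it cannot be reduced within their family of bitwise merges. This leaves the main question open: \emph{how large must a private sketch be if $k$ of them are to be merged?}

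There is reason to hope for small sketches when the sets are large. A sum of random signs over a set of $n$ items has sensitivity $1$ and magnitude about $\sqrt n$, so privacy noise on it is negligible. Such sums \citep{alon1999} count the union of \emph{two} large sets at a size that does not depend on $\eps$. They are not post-processings of randomized response, and they beat it by a factor polynomial in $1/\eps$. One might expect that other low-sensitivity statistics, or several rounds of interaction, would gain much more for many sets.

We prove that they do not. For every set expression, sampling and flipping is optimal up to polynomial factors among all private protocols. In particular, privacy makes mergeable sketches exponentially large, however much data is available.

\textbf{Related Work.} Besides SFM, private mergeable sketches include the linear sketch of \citet{pagh2021}. \citet{alaggan2017} add up flipped indicator vectors and invert the noise. Sketches with a secret hash function are private at little cost \citep{smith2020,dickens2022}, but the guarantee does not cover several sketches that share the hash. \citet{ghazi2022} merge under encryption, which needs interaction and gives computational privacy. \citet{desfontaines2019} rule out private sketches whose merge reproduces the distribution of the sketch of the union. They note that their argument does not apply when merging may add noise.

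The closest predecessor of our theorem is that of \citet{kairouz2014}: randomized response is optimal among interactive protocols when each party holds \emph{one} bit. As the signed sums show, their exact statement fails for many bits. \citet{mcgregor2010} and \citet{chen2021} prove lower bounds on the error of two-party and local protocols. These do not restrict message length once a small relative error is attainable. Space lower bounds caused by privacy are known for streaming with a trusted curator, under cryptographic assumptions \citep{dinur2023} and unconditionally \citep{epasto2026}. They concern other problems, and that model does not capture the merging of released sketches.

Recovering the frequency of a pattern from flipped samples is the noisy population recovery problem. Its sample complexity was found by \citet{polyanskiy2017} and \citet{de2020}. Their lower bounds assume that the data are flipped samples. Our theorem removes this assumption, and we use their rates to evaluate it for unions.

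Several ingredients of the proof are borrowed. Conditioning to make the parties independent comes from \citet{baryossef2004}. The duality between linear estimators and hard pairs of distributions comes from \citet{donoho1991} and \citet{polyanskiy2017}. \citet{barnes2020} bound Fisher information by communication when parties hold independent samples, and \citet{hadar2019} do so for the correlation between two parties. \citet{girish2023} study two-party protocols through the martingale of posterior means. To our knowledge, the potential function below and the resulting $k$-party inequality are new.

\textbf{Contributions.} Our main result, Theorem~\ref{thm:main}, shows that the bit cost of any set expression is governed by one quantity: the variance of the best nearly unbiased estimator from a single flipped pattern. We deduce three tight bounds. For constant $\eps$ and constant error, the union of $k$ sets costs $\exp(\Theta(k^{1/3}))$ bits. For small error we find the exact exponential rate, which is strictly below that of SFM (Corollary~\ref{cor:union}). For symmetric differences, the \textit{xor} merge of SFM already has the optimal rate (Corollary~\ref{cor:xor}). The lower bounds are the contribution. The matching upper bounds use known ideas and are included for completeness.

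\textbf{Outline.} Sections~\ref{sec:background} and~\ref{sec:privacy} give the model and the sample-and-flip sketch. Section~\ref{sec:merging} states the lower bound and outlines its proof. Section~\ref{sec:cardinality} treats unions, Section~\ref{sec:evaluation} compares the optimal rates with those of SFM, and Section~\ref{sec:discussion} concludes. Proofs appear in the appendix.

\textbf{Notation.} Let $[n]=\{1,\dots,n\}$. Logarithms are natural, $\otimes$ is the Kronecker product, and $\lor$ and $\lxor$ denote \textit{or} and \textit{xor}. Throughout, $k\ge2$, $\eps>0$, and
\[
\tau=\tanh(\eps/2),\qquad \sigma^2=\frac{e^\eps}{(e^\eps-1)^2},\qquad \Lambda=\frac{k\,e^\eps}{\eps}.
\]
For fixed $\eps$, a factor $\Lambda^{O(1)}$ is a polynomial in $k$.

\section{Background and Problem Setup}
\label{sec:background}

There are $k$ parties, and party $i$ holds a set $D_i\subseteq[n]$. The \emph{pattern} of item $j$ is the vector $x_j\in\{0,1\}^k$ that records which sets contain it. For $f:\{0,1\}^k\to[0,1]$, the goal is to estimate $\sum_{j=1}^n f(x_j)$. Taking $f=\lor$ gives $|D_1\cup\dots\cup D_k|$, and every Boolean set expression arises in this way.

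A \emph{protocol} has public coins $\omega$, which model shared hash functions. Each party also has independent private coins. The parties write bits on a public board. The next speaker is determined by $\omega$ and the board, and the bit written may also depend on the speaker's set and private coins. The estimate is computed from $\omega$ and the transcript $\Pi$. The protocol \emph{uses $C$ bits} if $\Pi$ never has more than $C$ bits. It has \emph{error $\alpha$} if, on every input, the estimate is within $\alpha n$ of $\sum_j f(x_j)$ with probability at least $2/3$.

Mergeable sketching is the special case in which each party writes one sketch and ignores the board. Any merge procedure, deterministic or randomized, is part of the estimator. So if every protocol needs $C$ bits, then sketches need $C/k$ bits each. A union estimate with relative error $\alpha$, plus any additive term that is $o(n)$, has error $\alpha+o(1)$ in our sense. Our lower bounds therefore apply to relative error as well.

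Without privacy, $O(k/\alpha^2)$ bits suffice for every $f$, since the parties can reveal the patterns of $O(\alpha^{-2})$ random items.

\section{Private Sketches}
\label{sec:privacy}

We use the neighboring relation of \citet{hehir2023} and also allow approximate privacy.

\begin{definition}
A protocol is \textbf{$(\eps,\delta)$-DP} if, whenever two inputs differ by one item in one set, the laws $P,P'$ of $(\omega,\Pi)$ satisfy $P(E)\le e^\eps P'(E)+\delta$ for every event $E$.
\end{definition}

\begin{definition}
The \textbf{cost} $C_\eps(f,\alpha)$ is the least $C$ such that, for some sequence $\delta_n=o(1/n)$ and all large $n$, there is an $(\eps,\delta_n)$-DP protocol that uses $C$ bits and has error $\alpha$.
\end{definition}

Because $n\to\infty$, the cost measures what privacy does to size when data is plentiful. The condition on $\delta$ is needed: revealing $B$ randomly chosen patterns is $(0,B/n)$-DP.

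Randomized response \citep{warner1965} maps $x\in\{0,1\}^k$ to $\RR(x)$ by flipping each bit independently with probability $1/(e^\eps+1)$. For $\phi:\{0,1\}^k\to\R$, let $(T\phi)(x)=\E\,\phi(\RR(x))$. The matrix $T$ is symmetric and invertible, and its entries are positive.

\begin{definition}
The \textbf{flip variance} of $f$ at bias $\alpha$ is
\[
V_\eps(f,\alpha)=\min\bigl\{\,\|T(\phi^2)\|_\infty \;:\; \|T\phi-f\|_\infty\le\alpha\,\bigr\}.
\]
\end{definition}

In the \emph{sample-and-flip} sketch, the public coins choose $B$ distinct items, and each party releases its $B$ membership bits under randomized response. The estimate is $n$ times the average of $\phi$ over the $B$ flipped patterns.

\begin{lemma}
\label{lem:upper}
Sample-and-flip is $(\eps,0)$-DP for every value of $\omega$. With $B=1+\lfloor 12V_\eps(f,\alpha/2)/\alpha^2\rfloor\le n$ and an optimal $\phi$, it has error $\alpha$.
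\end{lemma}

\section{The Cost of Merging}
\label{sec:merging}

\subsection{Optimality of Sample-and-Flip}

\begin{theorem}
\label{thm:main}
There is an absolute constant $c$ with the following property. Let $f:\{0,1\}^k\to[0,1]$, $0<\alpha\le1/2$ and $n\ge20/\alpha^2$. If an $(\eps,\delta)$-DP protocol uses $C$ bits and has error $\alpha$, then
\[
V_\eps(f,2\alpha)\le\Lambda^{c}\Bigl(1+\alpha^2\bigl(C+\Lambda^{ck}\,n\delta\bigr)\Bigr).
\]
\end{theorem}

Letting $n\to\infty$ and using Lemma~\ref{lem:upper} gives the characterization.

\begin{corollary}
\label{cor:main}
For every $f:\{0,1\}^k\to[0,1]$ and $0<\alpha\le1/2$,
\[
\frac{V_\eps(f,2\alpha)}{\Lambda^{c}\,\alpha^2}-\frac1{\alpha^2}\;\le\;C_\eps(f,\alpha)\;\le\;k+\frac{12k\,V_\eps(f,\alpha/2)}{\alpha^2}.
\]
\end{corollary}

Thus any private protocol can be replaced by a one-round, pure-DP sample-and-flip sketch with $\Lambda^{O(1)}(C+\alpha^{-2})$ bits and four times the error. The loss is a polynomial factor, with no loss in the exponent of $V_\eps$. This is what allows us to identify exact exponential rates.

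\subsection{A Fisher Information Inequality}

Let $\theta=1/(2k)$. For $w\in\{0,1\}^k$, let $\pi_w$ be the law of $w$ after each bit is flipped independently with probability $\theta$. The next theorem is the core of the proof.

\begin{theorem}
\label{thm:fisher}
Let $J\subseteq[n]$. Suppose the patterns $x_j\sim\pi_{w_j}$, $j\in J$, are independent, and all other patterns are fixed. For $j\in J$, let $h_j$ be orthogonal in $L^2(\pi_{w_j})$ to every affine function on $\{0,1\}^k$, and suppose
\[
\E\Bigl[\E\bigl[h_j(x_j)\mid \RR(x_j)\bigr]^2\Bigr]\le W .
\]
Then every $(\eps,\delta)$-DP protocol that uses $C$ bits satisfies
\[
\E\Bigl[\E\Bigl[\,\sum_{j\in J}h_j(x_j)\Bigm|\omega,\Pi\Bigr]^2\Bigr]\le\Lambda^{O(1)}\,W\,\bigl(C+\Lambda^{O(k)}n\delta\bigr).
\]
\end{theorem}

The left side is the Fisher information of the transcript when each $\pi_{w_j}$ is perturbed in the direction $h_j$. The hypothesis says that one flipped pattern carries information at most $W$. So each transcript bit is worth at most polynomially many flipped patterns. Affine directions must be excluded, because a party can report its own set size very accurately in few bits.

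We outline the argument here and give details in Appendix~\ref{sec:fisher-proof}. Given the board, the parties' inputs are independent. Party $i$ has a posterior mean vector $m_i$ and covariance matrix $\Sigma_i$, and the posterior mean of $\sum_j h_j$ is multilinear in the $m_i$. Its square contains cross terms between all pairs of items, and an interactive protocol can steer their signs. We control them by replacing $m_im_i^\top$ with the larger matrix
\[
G_i=m_im_i^\top+(\Sigma_i-I)^2(\Sigma_i+\lambda I)^{-1},
\]
for a suitable $\lambda=\Lambda^{O(1)}$. This matrix has three useful properties. First, it is a submartingale that differs from a martingale by a bounded matrix, so summation by parts removes all cross terms. Second, privacy bounds each diagonal entry, on average, by $1+1/k$ times the corresponding quantity for randomized response. Over $k$ parties this loses only a factor $e$. Third, its expected trace is $O(kC)$, which replaces the number of items by the number of bits.

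To deduce Theorem~\ref{thm:main}, we build a hard direction from the optimizer of $V_\eps$. The hard distribution is not a product, so we write part of it as a mixture of the $\pi_w$ and reveal $w$. We split the direction among the components so that each has the same score under randomized response. Revealing $w$ then costs only a constant factor.

\subsection{General Boolean Operations}

Corollary~\ref{cor:main} reduces every set expression to a convex program. For the symmetric difference of $k$ sets, the program is easy to solve.

\begin{corollary}
\label{cor:xor}
For $0<\alpha\le1/5$, \ $C_\eps(\lxor,\alpha)=\Lambda^{\pm O(1)}\,\tau^{-2k}/\alpha^2$.
\end{corollary}

Applied to $k$ flipped bits, the \textit{xor} merge of \citet{hehir2023} yields a flipped bit with $\tanh(\eps^*/2)=\tau^k$. Its variance after debiasing is at most $\tau^{-2k}$, so its rate cannot be improved by any private protocol. Intersections have the same cost as unions, by taking complements.

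\section{Cardinality Estimation}
\label{sec:cardinality}

\begin{corollary}
\label{cor:union}
The cost of counting the union of $k$ sets is as follows.
\begin{enumerate}
\item For fixed $\eps$, large $k$ and $e^{-k}\le\alpha\le1/10$,
\[
C_\eps(\lor,\alpha)=\exp\bigl(\Theta\bigl(k^{1/3}\log^{2/3}(1/\alpha)\bigr)\bigr).
\]
\item For all $\eps$ and $k$, and $0<\alpha\le\min\{\tau^k/2,\,1/10\}$,
\[
C_\eps(\lor,\alpha)=\Lambda^{\pm O(1)}\,(1+\sigma^2)^k/\alpha^2 .
\]
\end{enumerate}
\end{corollary}

In particular, no private sketch of size polynomial in $k$ supports $k$-way unions with $10\%$ error, even on arbitrarily large sets.

Sample-and-flip has error proportional to the universe size. The usual PCSA levels turn this into relative error. One releases the flipped PCSA sketch, as SFM does, but merges by adding the bits.

\begin{theorem}
\label{thm:pcsa}
Let $0<\alpha\le1/30$, $n\ge2$, $P=\lceil\log_2n\rceil$ and $B=\lceil6P(V_\eps(\lor,\alpha)+1)/\alpha^2\rceil$. There is a sketch of $BP$ bits that is $(\eps,0)$-DP for every choice of its public hash function and is merged by cellwise addition. From the sum of $k$ sketches, any union of size at least $B$ can be estimated to relative error $O(\alpha)$ with probability at least $2/3$.
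\end{theorem}

A merged cell takes $\lceil\log_2(k+1)\rceil$ bits. Fewer than $k$ sketches can be padded with sketches of the empty set. Both rates in Corollary~\ref{cor:union} are therefore attained by a mergeable sketch with relative error, up to a factor $\Lambda^{O(1)}\log^2n$.

\section{Evaluation}
\label{sec:evaluation}

We report no experiments, but the exact rates allow a direct comparison with SFM. After a $k$-way union, an SFM cell is a flipped bit with $1-e^{-\eps^*}=(1-e^{-\eps})^k$. Its variance after debiasing is $e^{-\eps^*}(1-e^{-\eps})^{-2k}$. The optimal base at high accuracy is
\[
1+\sigma^2=(1-e^{-\eps}+e^{-2\eps})\,(1-e^{-\eps})^{-2},
\]
which is smaller for every $\eps$. Table~\ref{tab:rates} lists some values. The released SFM sketch is thus the right one, while its merge into a single bit is exponentially suboptimal for unions. At constant error the gap is wider, since the optimal growth is only $\exp(\Theta(k^{1/3}))$.

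\begin{table}[h]
\centering
\caption{Growth in size per additional set, at high accuracy}
\vskip 0.1in
\begin{tabular}{cccc}
\hline
$\eps$ & Union, SFM & Union, optimal & Xor, SFM and optimal\\
\hline
$0.5$ & $6.46$ & $4.92$ & $16.67$\\
$1$ & $2.50$ & $1.92$ & $4.68$\\
$2$ & $1.34$ & $1.18$ & $1.72$\\
$4$ & $1.04$ & $1.02$ & $1.08$\\
\hline
\end{tabular}
\label{tab:rates}
\end{table}

\section{Discussion and Conclusion}
\label{sec:discussion}

The size of a private mergeable sketch is determined, up to polynomial factors, by an estimation problem for one flipped pattern (Corollary~\ref{cor:main}). Larger sets, interaction and approximate privacy do not change the exponential rate.

The result has limits. We have not optimized the factor $\Lambda^c$, so the lower bound is not numerically useful for small $k$. Some such factor is unavoidable, as the signed sums for $k=2$ show. We do not evaluate the constant in the exponent of Corollary~\ref{cor:union}(1). Finally, the theorem concerns statistical privacy of a public transcript. It does not apply to secrets shared among the parties or to cryptographic protocols. A system that needs small sketches and many merges must use some resource of this kind, or restrict its inputs.

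\appendix

\section{Proofs of Main Results}

\subsection{Additional Notation}

We write $a\lesssim b$ for $a\le\Lambda^{O(1)}b$, with an absolute constant in the exponent. Absolute constants, $k$ and $1/\tau$ are all $\lesssim1$. The symbol $\preceq$ denotes the positive semidefinite (PSD) order, $\ip{\cdot}{\cdot}$ the entrywise inner product, and $\mathbf e_j$ a standard basis vector. Measures on $\{0,1\}^k$ are treated as vectors. Since $T$ is symmetric, $T\mu$ is the law of $\RR(x)$ when $x\sim\mu$.

Let $x\sim\pi_w$, and let $z_i$ indicate that $x_i\ne w_i$. The standardized variable $\xi_i=(z_i-\theta)/\sqrt{\theta(1-\theta)}$ takes two values $\xi_-<0<\xi_+$. With $M=\sqrt{2k}$,
\[
|\xi_i|\le M,\qquad \xi_i^2=1+\kappa\xi_i,\qquad\text{where } \kappa=\xi_++\xi_-\in[0,M].
\]
Let $y=\RR(x)$. Observing $y_i$ multiplies the odds of $z_i=1$ by $e^{\pm\eps}$. Hence $\E[\xi_i\mid y_i]$ takes two values $b_-<0<b_+$, determined by
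\begin{equation}
\label{eq:odds}
e^{\pm\eps}\,\theta\,(\xi_+-b_\pm)=(1-\theta)(b_\pm-\xi_-).
\end{equation}
Put $\gamma=b_++b_-$, so that $|\gamma|\le M$. Put $\rho^2=-b_+b_-$, which is the variance of $\E[\xi_i\mid y_i]$. Then $\rho$ is the absolute correlation between $z_i$ and $y_i$. Their covariance is $\pm\tau\theta(1-\theta)$, so $2\tau\sqrt{\theta(1-\theta)}\le\rho\le1$. In particular, $1/\rho\lesssim1$.

Every function $h$ on $\{0,1\}^k$ has an orthonormal expansion $h=\sum_{S\subseteq[k]}\hat h(S)\prod_{i\in S}\xi_i$ in $L^2(\pi_w)$. It is orthogonal to the affine functions exactly when $\hat h(S)=0$ for $|S|\le1$. By independence of the coordinates,
\begin{equation}
\label{eq:rrinfo}
\E\bigl[\E[h(x)\mid y]^2\bigr]=\sum_S\rho^{2|S|}\hat h(S)^2 .
\end{equation}

\subsection{Proofs of Results in Section~\ref{sec:privacy}}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Changing one item in one set changes at most one sampled bit, which gives privacy. The average of $\phi$ has bias at most $\alpha/2$. Each of its terms has second moment at most $V_\eps(f,\alpha/2)$. The terms are nonpositively correlated, because sampling is without replacement and the flips are independent. So the variance is at most $\alpha^2/12$, and Chebyshev's inequality finishes the proof.
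\end{proof}

\subsection{Proof of Theorem~\ref{thm:fisher}}
\label{sec:fisher-proof}

Relabel $J$ as $[N]$, and pad the protocol to exactly $C$ bits. Let $\xi_{ij}$ be the standardized variable of party $i$ and item $j$. In this subsection, $\xi_i=(\xi_{ij})_{j\in[N]}$. Let $\F_s$ be generated by $\omega$ and the first $s$ bits of $\Pi$. The speaker at step $s$ is $\F_{s-1}$-measurable.

For fixed $\omega$, the event that $\Pi$ begins with a given string is a product set in the parties' inputs and private coins. Each new bit refines only the speaker's factor. Consequently:
\begin{itemize}
\item given $\F_s$, the vectors $\xi_1,\dots,\xi_k$ are independent;
\item the conditional law of $\xi_i$ changes only at steps where party $i$ speaks.
\end{itemize}

Set $\lambda=kM^4/\rho^2$, so that $8M^2\le\lambda\lesssim1$. For each party, suppressing the indices $i$ and $s$, define
\[
m=\E[\xi\mid\F_s],\qquad R=\E[\xi\xi^\top\mid\F_s],\qquad\Sigma=R-mm^\top,
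\]
\[
K=(1+\lambda)^2(\Sigma+\lambda I)^{-1},\qquad G=R+K-(2+\lambda)I,\qquad
\widehat G=\begin{pmatrix}1&m^\top\\ m&G\end{pmatrix}.
\]
The rows and columns of $\widehat G$ are indexed by $\{0\}\cup[N]$. We call a symmetric matrix process $X_s$ a \emph{submartingale} if $\E[X_s\mid\F_{s-1}]\succeq X_{s-1}$.

\begin{lemma}
\label{lem:potential}
The following hold.
\begin{enumerate}
\item $G=mm^\top+(\Sigma-I)^2(\Sigma+\lambda I)^{-1}$. Hence $\widehat G\succeq\binom1m\binom1m^{\!\top}$. At time $0$, $m=0$ and $G=0$.
\item $0\preceq K\preceq4\lambda I$.
\item $K$, $G$ and $\widehat G$ are submartingales, and $\widehat G-\left(\begin{smallmatrix}0&0\\0&K\end{smallmatrix}\right)$ is a martingale.
\item For any set $A$ of parties, $\bigotimes_{l\in A}\widehat G_l$ is a PSD submartingale.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from the scalar identity
\begin{equation}
\label{eq:scalar}
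\frac{(v-1)^2}{v+\lambda}=v+\frac{(1+\lambda)^2}{v+\lambda}-(2+\lambda),
\end{equation}
and from $\Sigma=I$ at time $0$. Part 2 holds since $\Sigma\succeq0$ and $\lambda\ge1$.

For part 3, the law of total variance gives $\E[\Sigma_s\mid\F_{s-1}]\preceq\Sigma_{s-1}$. The inverse is operator convex and operator decreasing on positive definite matrices \citep[Chapter~V]{bhatia1997}. So $K$ is a submartingale. The remaining claims follow because $m$ and $R$ are martingales.

For part 4, at each step only the speaker's factor changes, the speaker is known in advance, and the other factors are PSD.
\end{proof}

The next two lemmas bound $G$ at the final time $C$, for one party. They share a computation. Fix $j$ and a set $A\subseteq[N]\setminus\{j\}$. Here $\xi_j$ and $m_j$ denote coordinates of that party's vectors. Let
\[
\tilde m=\E[\xi_j\mid\F_C,\xi_A],\qquad Q=\E[\tilde m^2\mid\F_C],\qquad
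v=\E\bigl[\Var(\xi_j\mid\F_C,\xi_A)\bigm|\F_C\bigr].
\]
Then $m_j^2\le Q\le M^2$ and $0\le v\le M^2$. Using $\xi_j^2=1+\kappa\xi_j$ and the law of total variance,
\begin{equation}
\label{eq:resid}
v=1+\kappa m_j-Q,\qquad
a^\top\Sigma a\ge v\,a_j^2\ \text{ for every $a$ supported on $A\cup\{j\}$.}
\end{equation}

\begin{lemma}[Privacy bounds the diagonal]
\label{lem:diag}
For each party $i$ and item $j\in[N]$, there is a random variable $r_{ij}\in[0,4M^2]$ with $\E\,r_{ij}\le4M^2\delta$ such that, at time $C$,
\[
G_i(j,j)\le(1+1/k)\rho^2+\gamma\,m_{ij}+r_{ij}.
\]
\end{lemma}

\begin{proof}
Take $A=[N]\setminus\{j\}$. By \eqref{eq:resid}, $\Sigma+\lambda I\succeq\lambda I+v\,\mathbf e_j\mathbf e_j^\top$. Inverting gives $K(j,j)\le(1+\lambda)^2/(v+\lambda)$. Also $R(j,j)=1+\kappa m_j=v+Q$. So by \eqref{eq:scalar},
\[
G(j,j)\le Q+\frac{(v-1)^2}{v+\lambda}\le Q+\frac{M^4}{\lambda}=Q+\frac{\rho^2}{k}.
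\]
We have $\tilde m^2=\rho^2+\gamma\tilde m+(\tilde m-b_+)(\tilde m-b_-)$. Hence $Q\le\rho^2+\gamma m_j+r$, where
\[
r=2M\,\E\bigl[(\tilde m-b_+)_++(b_--\tilde m)_+\bigm|\F_C\bigr]\in[0,4M^2].
\]
It remains to bound $\E\,r$. Let $E$ be the event $\{\tilde m>b_+\}$, which is determined by $(\omega,\Pi,\xi_A)$. Let $P_\pm$ denote probability conditional on $\xi_j=\xi_\pm$. Apply privacy for each value of all other input bits, and then average. This gives $P_+(E)\le e^\eps P_-(E)+\delta$. By \eqref{eq:odds},
\[
\E(\tilde m-b_+)_+=\E[(\xi_j-b_+)\mathbf 1_E]=\theta(\xi_+-b_+)\bigl(P_+(E)-e^\eps P_-(E)\bigr)\le M\delta .
\]
Similarly, with $E'=\{\tilde m<b_-\}$,
\[
\E(b_--\tilde m)_+=(1-\theta)(b_--\xi_-)\bigl(P_-(E')-e^\eps P_+(E')\bigr)\le M\delta . \qedhere
\]
\end{proof}

\begin{lemma}[Communication bounds the trace]
\label{lem:trace}
For each party, $\E\tr G\le6M^2C$ at time $C$.
\end{lemma}

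\begin{proof}
For each $j$, take $A=\{1,\dots,j-1\}$, and call the resulting quantities $\tilde m_j$, $Q_j$ and $v_j$. The $j$-th Cholesky pivot of $\Sigma+\lambda I$ is the minimum of $a^\top(\Sigma+\lambda I)a$ over vectors $a$ supported on $[j]$ with $a_j=1$. So \eqref{eq:resid} gives
\[
\det(\Sigma+\lambda I)\ge\prod_j(v_j+\lambda).
\]
Let $\ell(u)=u-\log(1+u)=\int_0^u\frac{t}{1+t}\,dt$. For $u\ge-1/2$,
\[
\frac{u^2}{4(1+u)}\le\ell(u)\le u^2 .
\]
Apply the lower bound to the eigenvalues of $(\Sigma-I)/(1+\lambda)$, which are at least $-1/2$. Then use the determinant bound and the upper bound on $\ell$:
\begin{align*}
\tr\bigl[(\Sigma-I)^2(\Sigma+\lambda I)^{-1}\bigr]
&\le4(1+\lambda)\Bigl[\frac{\tr\Sigma-N}{1+\lambda}-\log\det\frac{\Sigma+\lambda I}{1+\lambda}\Bigr]\\
&\le4(1+\lambda)\sum_j\Bigl[\frac{\Sigma(j,j)-v_j}{1+\lambda}+\ell\Bigl(\frac{v_j-1}{1+\lambda}\Bigr)\Bigr]\\
&\le\sum_j\Bigl[4\bigl(\Sigma(j,j)-v_j\bigr)+\frac{4(v_j-1)^2}{1+\lambda}\Bigr].
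\end{align*}
Here $\Sigma(j,j)-v_j=Q_j-m_j^2$ and $(v_j-1)^2=(\kappa m_j-Q_j)^2\le4M^2Q_j$. Add $\|m\|^2$ and use $\lambda\ge8M^2$ to obtain $\tr G\le6\sum_jQ_j$.

By Pinsker's inequality, $\tilde m_j^2$ is at most $1/(2\theta(1-\theta))\le M^2$ times the Kullback--Leibler divergence of the conditional law of $\xi_j$ from its prior. The $\xi_j$ are independent of each other and of $\omega$. So the chain rule for mutual information gives
\[
\sum_j\E\,Q_j\le M^2\sum_jI(\xi_j;\Pi\mid\omega,\xi_1,\dots,\xi_{j-1})=M^2\,I(\xi;\Pi\mid\omega)\le M^2C. \qedhere
\]
\end{proof}

We now consider a single item across parties. For party $l$ and item $j$, define the PSD matrix
\[
g_{lj}=\begin{pmatrix}1&m_{lj}/\rho\\ m_{lj}/\rho&G_l(j,j)/\rho^2\end{pmatrix}.
\]
We index the rows and columns of $\bigotimes_{l\ne i}g_{lj}$ by subsets of $[k]\setminus\{i\}$, so that $\emptyset$ selects the first entry of every factor.

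\begin{lemma}[One item]
\label{lem:item}
Fix $i$, $j$ and a vector $a$ with $a_\emptyset=0$. At time $C$,
\[
\E\Bigl[a^\top\Bigl(\bigotimes_{l\ne i}g_{lj}\Bigr)a\Bigr]\lesssim\|a\|^2\Bigl(\sum_{l\ne i}\E\,G_l(j,j)+\Lambda^{O(k)}\delta\Bigr).
\]
\end{lemma}

\begin{proof}
Let $Y$ be the quadratic form on the left, at time $C$. The process $Z_s=\sum_{l\ne i}G_{l,s}(j,j)$ is a nonnegative submartingale with $Z_0=0$. Put $\eta=(\rho^2/(kM))^2$. Let $s^*$ be the first time at which $Z_s>\eta$, and let $s^*=\infty$ if there is none. By Doob's maximal inequality,
\begin{equation}
\label{eq:doob}
\Pr(s^*\le C)\le\E Z_C/\eta\lesssim\E Z_C .
\end{equation}

\textit{(Case $s^*=\infty$.)} Since $a_\emptyset=0$, $Y$ is at most $\|a\|^2$ times the trace of the principal submatrix indexed by nonempty sets. As $Z_C\le\eta\le\rho^2$,
\[
Y\le\|a\|^2\Bigl(\prod_{l\ne i}\bigl(1+G_l(j,j)/\rho^2\bigr)-1\Bigr)\le2\|a\|^2Z_C/\rho^2 .
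\]

\textit{(Case $s^*\le C$.)} Define
\[
\bar g_l=\begin{pmatrix}1&m_{lj}/\rho\\ m_{lj}/\rho&1+1/k+\gamma\,m_{lj}/\rho^2\end{pmatrix},
\qquad U_s=a^\top\Bigl(\bigotimes_{l\ne i}\bar g_{l,s}\Bigr)a .
\]
Each $\bar g_l$ is a martingale that changes only when party $l$ speaks. So $U$ is a martingale. Since $|m_{lj}|\le M$, the operator norm of $\bar g_l$ is always $\lesssim1$.

By Lemma~\ref{lem:diag}, at time $C$ we have $0\preceq g_{lj}\preceq\bar g_l+\operatorname{diag}(0,r_{lj}/\rho^2)$. Kronecker products of PSD matrices are monotone in each factor. We apply this, and then remove the terms $r_{lj}$ one factor at a time. All factors have norm $\lesssim1$, so
\[
Y\le U_C+\Lambda^{O(k)}\|a\|^2\sum_{l\ne i}r_{lj}.
\]
At time $s^*$, every party $l\ne i$ other than the speaker has the same state as at time $s^*-1$. For such a party, $m_{lj}^2\le G_l(j,j)\le\eta$. Hence
\[
\|\bar g_l\|\le1+\frac{|m_{lj}|}{\rho}+\frac1k+\frac{|\gamma\,m_{lj}|}{\rho^2}\le1+\frac3k .
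\]
The speaker's factor has norm $\lesssim1$, so $|U_{s^*}|\lesssim(1+3/k)^k\|a\|^2\lesssim\|a\|^2$. Optional stopping and \eqref{eq:doob} give
\[
\E[U_C\mathbf 1_{s^*\le C}]=\E[U_{s^*}\mathbf 1_{s^*\le C}]\lesssim\|a\|^2\,\E Z_C .
\]
Add the two cases and use $\E\,r_{lj}\le4M^2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fisher}]
Collect the coefficients of all the $h_j$ in one tensor,
\[
\mathbf h=\sum_{j\in[N]}\sum_{S\subseteq[k]}\hat h_j(S)\bigotimes_{l=1}^k\mathbf e_{\,j\cdot\mathbf 1[l\in S]}\;\in\;\bigl(\R^{\{0\}\cup[N]}\bigr)^{\otimes k}.
\]
The parties are conditionally independent, so $\E[\sum_jh_j(x_j)\mid\F_s]=\ip{\mathbf h}{\bigotimes_l\binom{1}{m_l}}$. By Lemma~\ref{lem:potential}(1), the square of this quantity is at most
\[
\Phi_s=\mathbf h^\top\Bigl(\bigotimes_{l=1}^k\widehat G_{l,s}\Bigr)\mathbf h .
\]
Moreover $\Phi_0=(\sum_j\hat h_j(\emptyset))^2=0$. It suffices to bound $\E\,\Phi_C$.

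For $j\in[N]$, let $\mathbf h_{i,j}$ be the slice of $\mathbf h$ whose $i$-th index equals $j$. Define the $N\times N$ matrix
\[
H_i(j,j')=\mathbf h_{i,j}^\top\Bigl(\bigotimes_{l\ne i}\widehat G_l\Bigr)\mathbf h_{i,j'} .
\]
By Lemma~\ref{lem:potential}(4), $H_i$ is a PSD submartingale. It does not change when party $i$ speaks, whereas $K_i$ changes only then.

When party $i$ speaks, $\Phi$ changes linearly in $\widehat G_i$. By Lemma~\ref{lem:potential}(3), only $K_i$ contributes to the expected change. Hence
\[
\E\,\Phi_C=\sum_{i=1}^k\sum_{s=1}^C\E\ip{K_{i,s}-K_{i,s-1}}{H_{i,s-1}} .
\]
Since $K_i$ and $H_i$ never change at the same step,
\[
\ip{K_{i,s}}{H_{i,s}}-\ip{K_{i,s-1}}{H_{i,s-1}}
=\ip{K_{i,s}-K_{i,s-1}}{H_{i,s-1}}+\ip{K_{i,s-1}}{H_{i,s}-H_{i,s-1}} .
\]
The last term has nonnegative expectation, because $K_{i,s-1}\succeq0$ and $H_i$ is a submartingale. Also $\ip{K_{i,0}}{H_{i,0}}\ge0$. Summing over $s$ and using $K_i\preceq4\lambda I$,
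\begin{equation}
\label{eq:diagonal}
\E\,\Phi_C\le\sum_i\E\ip{K_{i,C}}{H_{i,C}}\le4\lambda\sum_i\sum_j\E\,H_{i,C}(j,j).
\end{equation}

The slice $\mathbf h_{i,j}$ involves only item $j$. Explicitly,
\[
H_i(j,j)=a^\top\Bigl(\bigotimes_{l\ne i}g_{lj}\Bigr)a,\qquad
a_S=\rho^{|S|}\,\hat h_j(S\cup\{i\})\quad\text{for }S\subseteq[k]\setminus\{i\}.
\]
We have $a_\emptyset=\hat h_j(\{i\})=0$, and $\|a\|^2\le W/\rho^2$ by \eqref{eq:rrinfo}. Apply Lemma~\ref{lem:item} to each term of \eqref{eq:diagonal}, and then Lemma~\ref{lem:trace}:
\[
\E\,\Phi_C\lesssim W\Bigl(\sum_l\E\tr G_{l,C}+\Lambda^{O(k)}N\delta\Bigr)\lesssim W\bigl(C+\Lambda^{O(k)}n\delta\bigr). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Write $V=V_\eps(f,2\alpha)$. If $V<64/\rho^2$, then $V\lesssim1$ and we are done. So assume $V\ge64/\rho^2$. Products and quotients of vectors below are entrywise.

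\textit{(A hard direction.)} The set $\mathcal K=\{\phi:\|T\phi-f\|_\infty\le2\alpha\}$ is convex, and it is compact because $T$ is invertible. The function $\ip{T\nu}{\phi^2}$ is convex in $\phi\in\mathcal K$ and linear in the distribution $\nu$. By the minimax theorem it has a saddle point $(\phi,\nu)$. Thus
\[
\|T(\phi^2)\|_\infty=\ip{T\nu}{\phi^2}=V,
\]
and $\phi$ minimizes $\ip{T\nu}{\phi^2}$ over $\mathcal K$. Define $\Delta=T^{-1}(\phi\cdot T\nu)$. First-order optimality gives $\ip{\Delta}{T\phi'}=\ip{T\nu}{\phi\phi'}\ge V$ for all $\phi'\in\mathcal K$. Choosing $T\phi'=f-2\alpha\sgn\Delta$,
\begin{equation}
\label{eq:dual}
\ip{\Delta}{f}\ge V+2\alpha\|\Delta\|_1 .
\end{equation}

\textit{(Splitting it among product distributions.)} Let $\bar\nu=\sum_w\nu(w)\pi_w$. Since $\pi_w(w)=(1-\theta)^k\ge1/2$, we have $\bar\nu\ge\nu/2$. So $\psi=\phi\cdot T\nu/T\bar\nu$ satisfies $|\psi|\le2|\phi|$. Each $\pi_w$ has full support, so we may define $h_w$ by
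\[
\pi_w\cdot h_w=T^{-1}(\psi\cdot T\pi_w).
\]
Averaging over $w\sim\nu$ gives $\sum_w\nu(w)\,\pi_w\cdot h_w=T^{-1}(\psi\cdot T\bar\nu)=\Delta$.

If $x\sim\pi_w$ and $y=\RR(x)$, then Bayes' rule gives $\E[h_w(x)\mid y]=T(\pi_w\cdot h_w)(y)/T\pi_w(y)=\psi(y)$. By \eqref{eq:rrinfo}, for \emph{every} $w$,
\begin{equation}
\label{eq:hw}
\sum_S\rho^{2|S|}\hat h_w(S)^2=\E\,\psi(y)^2\le4\,\E\,\phi(y)^2\le4\|T(\phi^2)\|_\infty=4V .
\end{equation}
Let $h'_w$ be $h_w$ with its terms of degree at most one removed. Let $\Delta'=\sum_w\nu(w)\,\pi_w\cdot h'_w$, which has total mass zero. By \eqref{eq:hw}, the removed part has $L^2(\pi_w)$ norm at most $2\sqrt V/\rho$. Hence $\|\Delta'-\Delta\|_1\le2\sqrt V/\rho$.

Put $F=\ip{\Delta'}{f}$ and $L=\|\Delta'\|_1$. From \eqref{eq:dual}, $\|f\|_\infty\le1$ and $2\alpha\le1$,
\begin{equation}
\label{eq:gap}
F-2\alpha L\ge V-4\sqrt V/\rho\ge V/2 .
\end{equation}
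In particular $F>0$ and $L>0$.

\textit{(A path of distributions.)} Let $t_0=3\alpha/(2F)$. By \eqref{eq:gap}, $t_0\le3/(4L)$ and $t_0\le3\alpha/V$. For $|t|\le t_0$, define
\[
\mu_t=\tfrac14\bar\nu+\tfrac34\,\zeta_t,\qquad \zeta_t=|\Delta'|/L+\tfrac43\,t\,\Delta' .
\]
Both $\zeta_t$ and $\mu_t$ are probability distributions, and $\ip{\mu_{\pm t_0}}{f}=\ip{\mu_0}{f}\pm3\alpha/2$.

Draw the $n$ patterns independently from $\mu_t$. Let $A$ be the indicator that the protocol's estimate exceeds $n\ip{\mu_0}{f}$, and let $p(t)=\E A$. By Chebyshev's inequality, $\frac1n\sum_jf(x_j)$ differs from its mean by $\alpha/2$ or more with probability at most $1/(n\alpha^2)\le1/20$. Therefore
\begin{equation}
\label{eq:test}
p(t_0)-p(-t_0)\ge\Bigl(\frac23-\frac1{20}\Bigr)-\Bigl(\frac13+\frac1{20}\Bigr)>\frac15 .
\end{equation}

\textit{(Bounding the derivative.)} Generate the patterns as follows. Put each item $j$ in a set $J$ independently with probability $1/4$. For $j\in J$, draw $w_j\sim\nu$ and then $x_j\sim\pi_{w_j}$. For $j\notin J$, draw $x_j\sim\zeta_t$. Since $\frac{d}{dt}\mu_t=\sum_w\nu(w)\,\pi_w\cdot h'_w$, differentiating the product measure gives
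\[
p'(t)=4\,\E\Bigl[A\sum_{j\in J}h'_{w_j}(x_j)\Bigr].
\]
Condition on $J$, on $(w_j)_{j\in J}$ and on $(x_j)_{j\notin J}$. By \eqref{eq:rrinfo} and \eqref{eq:hw}, Theorem~\ref{thm:fisher} then applies with $W=4V$. The variable $A\in[0,1]$ depends on the input only through $(\omega,\Pi)$. So the Cauchy--Schwarz inequality gives
\[
|p'(t)|\lesssim\sqrt{V\bigl(C+\Lambda^{O(k)}n\delta\bigr)} .
\]
Integrate over $[-t_0,t_0]$, whose length is at most $6\alpha/V$, and compare with \eqref{eq:test}. The result is $V\lesssim\alpha^2(C+\Lambda^{O(k)}n\delta)$.
\end{proof}

\section{Proofs for Unions and Boolean Operations}

We use two published results.

\begin{fact}[\citealp{chakrabarti2012}]
\label{fact:ghd}
Two parties holding $d$-bit strings need $\Omega(d)$ bits of public-coin communication to decide, with probability $2/3$, whether their Hamming distance is at least $d/2+\sqrt d$ or at most $d/2-\sqrt d$.
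\end{fact}

It follows that $C_\eps(f,\alpha)=\Omega(\alpha^{-2})$ for $f\in\{\lor,\lxor\}$ and $\alpha\le1/5$. Indeed, encode a string $a$ as the set $\{(j,a_j):j\in[d]\}$. For two such sets, the sizes of the union and of the symmetric difference are affine functions of the Hamming distance. Take $d=\Theta(\alpha^{-2})$, repeat each item $\lfloor n/(2d)\rfloor$ times, and leave the other $k-2$ sets empty. When $\alpha$ is bounded below, the trivial bound $C_\eps\ge1$ suffices. For these two functions, Corollary~\ref{cor:main} therefore gives
\begin{equation}
\label{eq:twosided}
\frac{1+V_\eps(f,2\alpha)}{\alpha^2}\;\lesssim\;C_\eps(f,\alpha)\;\lesssim\;\frac{1+V_\eps(f,\alpha/2)}{\alpha^2}.
\end{equation}

\begin{fact}[\citealp{polyanskiy2017}]
\label{fact:psw}
Let $n^*(\beta)$ be the least number of independent samples from $T\mu$ that suffice to estimate $\mu(0,\dots,0)$ with mean squared error at most $\beta^2$, for every distribution $\mu$ on $\{0,1\}^k$. For fixed $\eps$ and $e^{-2k}\le\beta<1/3$,
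\[
n^*(\beta)=\exp\bigl(\Theta\bigl(k^{1/3}\log^{2/3}(1/\beta)\bigr)\bigr).
\]
Moreover, there is a function $\phi$ with $\|T\phi-\mathbf 1_{\{0\}}\|_\infty\le8\beta$ and $\|\phi\|_\infty\le8\beta\,n^*(\beta)$.
\end{fact}

The first statement is their theorem on noisy population recovery. The second is their duality theorem for linear functionals, applied with $n^*(\beta)$ samples.

\begin{proof}[Proof of Corollary~\ref{cor:xor}]
Let $\chi(x)=(-1)^{x_1+\dots+x_k}$, so that $\lxor=(1-\chi)/2$ and $T\chi=\tau^k\chi$. The function $\phi=(1-\tau^{-k}\chi)/2$ is unbiased, and hence $V_\eps(\lxor,\alpha/2)\le\tau^{-2k}$.

Conversely, suppose $\|T\phi-\lxor\|_\infty\le2\alpha$. For uniform $x$ we have $\tau^k|\E[\chi\phi]|=|\E[\chi\,T\phi]|\ge1/2-2\alpha\ge1/10$. So $\|T(\phi^2)\|_\infty\ge\E\,\phi^2\ge\tau^{-2k}/100$. Now apply \eqref{eq:twosided}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:union}]
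\textit{(Part 1.)} Let $\phi$ be optimal for $V=V_\eps(\lor,2\alpha)$. The average of $1-\phi$ over $B$ samples estimates $\mu(0,\dots,0)$ with mean squared error at most $4\alpha^2+V/B$. Hence $n^*(3\alpha)\le1+V/(5\alpha^2)$. In the other direction, Fact~\ref{fact:psw} with $\beta=\alpha/16$ gives $V_\eps(\lor,\alpha/2)\le(1+n^*(\alpha/16))^2$.

Substitute both bounds into \eqref{eq:twosided}. The factors $\Lambda^{O(1)}$ are $\exp(o(k^{1/3}))$. The factor $\alpha^{-2}$ in the upper bound is absorbed, because $\log(1/\alpha)\le k^{1/3}\log^{2/3}(1/\alpha)$.

\textit{(Part 2.)} Let $q=1/(e^\eps+1)$ and
\[
\phi_0(y)=1-\prod_{i=1}^k\frac{1-y_i-q}{1-2q}.
\]
For $y=\RR(x)$, the factors are independent, with mean $1-x_i$ and variance $q(1-q)/(1-2q)^2=\sigma^2$. So $T\phi_0=\lor$, and
\[
T(\phi_0^2)(x)=1-2\cdot\mathbf 1[x=0]+\prod_i(1-x_i+\sigma^2).
\]
This is at most $1+(1+\sigma^2)^k$, which gives the upper bound through \eqref{eq:twosided}.

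For the lower bound, note that the absolute row sums of $T^{-1}$ equal $\tau^{-k}$. Any $\phi$ with bias at most $2\alpha\le\tau^k$ therefore has $\|\phi-\phi_0\|_\infty\le1$, and so $\phi_0^2\le2\phi^2+2$. Evaluating at $x=0$ gives $(1+\sigma^2)^k-1\le2V_\eps(\lor,2\alpha)+2$. Apply \eqref{eq:twosided} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pcsa}]
The hash function sends each item independently to cell $(b,l)\in[B]\times[P]$ with probability $2^{-l}/B$, and discards it with the remaining probability. A cell is set to $1$ if some item of the set lands in it, and then every cell is flipped by randomized response. One item affects at most one cell, which gives privacy.

Let $\phi$ be optimal for $V=V_\eps(\lor,\alpha)$. By convexity we may average $\phi$ over permutations of its coordinates. It then depends only on the sum of the $k$ flipped bits, which the merged sketch stores. Let $\hat z_l$ be the average of $1-\phi$ over the cells of level $l$.

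Suppose the union has size $u\ge B$. The fraction of level-$l$ cells that receive no item of the union has mean $z_l=(1-2^{-l}/B)^u$. Its variance is at most $1/B$, since the cells are negatively correlated. Given the hash function, $\hat z_l$ estimates this fraction with bias at most $\alpha$ and variance at most $V/B$. By Chebyshev's inequality and a union bound, with probability at least $5/6$ we have $|\hat z_l-z_l|\le3\alpha\le0.1$ for all $l$. Assume this event holds.

Let $l$ be the first level with $\hat z_l\ge1/2$. It exists because $z_P\ge1-1/B\ge0.6$, and it satisfies $z_l\ge0.4$. If $l=1$, then $z_l\le e^{-1/2}$. Otherwise $z_{l-1}\le0.6$, and the inequality $1-p/2\le(1-p)^{1/3}$ for $0\le p\le1/2$ gives $z_l\le0.6^{1/3}<0.85$. Thus $z_l\in[0.4,0.85]$, and
\[
\hat u=\frac{\log\hat z_l}{\log(1-2^{-l}/B)}=u\cdot\frac{\log\hat z_l}{\log z_l}=u\,(1\pm O(\alpha)). \qedhere
\]
\end{proof}

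\end{document}
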